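\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\bids}{\mathbf{b}}
\newcommand{\res}{\mathbf{r}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\SDP}{\mathsf{SDP}}
\newcommand{\Ex}{\operatorname{\mathbf{E}}}
\newcommand{\Prx}{\operatorname{\mathbf{Pr}}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{The Approximation Threshold of Personalized Reserve Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller has a list of past bid profiles. She wants to choose one reserve price per bidder so that the second price auction, or more generally the VCG auction, earns as much as possible on the list. Roughgarden and Wang [EC 2016] showed that this problem is APX-hard and gave a $1/2$-approximation for every matroid. For a single item, the best achievable ratio has been known only to lie between $0.684$ and $884/885$.

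We settle the approximability of the problem for a single item, and for any fixed number $k$ of units, under the Unique Games Conjecture. The threshold is the integrality gap $\alpha_k$ of a semidefinite program: we give a polynomial time $(\alpha_k-\eps)$-approximation, and $\alpha_k+\eps$ is hard. We do not determine $\alpha_1$ numerically, but we prove unconditionally that $0.72\le\alpha_1<0.879$. For matroids we show that the threshold is exactly $1/2$ unless $\mathrm{P}=\mathrm{NP}$. Our algorithms build on the random partition of Bei, Gravin, Lu and Tang [SODA 2023], in which some groups of bidders set the price for the others. Turning one random group into price setters makes all but a constant number of bids in each profile irrelevant.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Reserve prices are the main tool with which a seller can raise revenue while keeping the auction format fixed. For i.i.d.\ regular bidders, the second price auction with a single reserve is optimal~\cite{Mye81}. For independent regular bidders with different distributions, personalized reserves recover at least half of the optimal revenue~\cite{HR09}. In both cases the reserves are read off the individual distributions, and no real optimization is involved.

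\paragraph{Reserves from bid logs.}
An advertising platform is in a different position. It meets the same advertisers many times, and their bids are strongly correlated, because they all respond to the same impression. The natural description of this market is a log of past bid profiles, and the natural goal is to find the reserves that perform best on the log. The difficulty is that every bidder has two roles. A high reserve extracts more from her when she wins. It also removes her from auctions in which she would have set the price for somebody else.

This problem was formulated by Paes Leme, P\'al and Vassilvitskii~\cite{PPV16} and by Roughgarden and Wang~\cite{RW16}. The latter gave a $1/2$-approximation for all matroid environments, and proved that it is NP-hard to beat $884/885$ even for a single item. Linear programming later gave $0.684$ for a single item~\cite{DGP19} and $0.63$ for identical units~\cite{DPS21}. To our knowledge these are the best known bounds. They leave the basic question open in each of these environments: \emph{what is the best approximation ratio achievable in polynomial time?}

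\subsection{Our Contributions}

\paragraph{A fixed number of units.}
Let $\alpha_k$ be the integrality gap of the basic semidefinite relaxation of the problem with $k$ units. For every fixed $k$ and $\eps>0$ we give a polynomial time $(\alpha_k-\eps)$-approximation. The ratio $\alpha_k+\eps$ is NP-hard under the Unique Games Conjecture (UGC)~\cite{Kho02}.

The hardness follows directly from Raghavendra's theorem on constraint satisfaction problems (CSPs)~\cite{Rag08}. The work lies in the algorithm. The general rounding schemes for CSPs need constant arity and a constant domain, whereas a profile may involve any number of bidders and the prices may span any number of scales.

To bound the arity we use an idea of Bei, Gravin, Lu and Tang~\cite{BGLT23}, who study which bidders to invite to an auction. They split the bidders at random into $\ell$ groups and let the bids outside each group set the price for that group. This loses only a $1/\ell$ fraction of the revenue, since the winner and her price setter rarely share a group. We use the same partition, but let \emph{one} group set the price for everybody else by waiving its reserves. The loss is again $1/\ell$. In return, only the top $O(k\ell^2)$ bids of a profile still matter.

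To bound the domain we show that each bidder needs only a constant number of price scales, and we hash the scales into a constant number of colors. The result is no longer an auction instance, because the colors are not consistently ordered. We prove that this does not worsen the integrality gap, using Ramsey's theorem and a representation theorem for random arrays.

\paragraph{A single item.}
We prove that $0.72\le\alpha_1<0.879$. The lower bound comes from a simple rounding rule that uses the random partition with $\ell=2$. Thus the algorithm improves on $0.684$ without any complexity assumption.

\paragraph{Matroid constraints.}
We show that it is NP-hard to beat the ratio $1/2$ of~\cite{RW16} by any constant, even for truncated partition matroids.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & Previous algorithm & Previous hardness & Threshold \\ \hline
Single item & $0.684$ \cite{DGP19} & $884/885$ \cite{RW16} &
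\begin{tabular}[c]{@{}c@{}} $\alpha_1\in[0.72,\,0.879)$ \\ Theorems~\ref{thm:main}, \ref{thm:lower}, \ref{thm:upper}\end{tabular} \\ \hline
$k$ units, $k$ fixed & $0.63$ \cite{DPS21} & -- &
\begin{tabular}[c]{@{}c@{}} $\alpha_k$ \\ Theorem~\ref{thm:main}\end{tabular} \\ \hline
Matroids & $1/2$ \cite{RW16} & $884/885$ \cite{RW16} &
\begin{tabular}[c]{@{}c@{}} $1/2$ \\ Theorem~\ref{thm:matroid}\end{tabular} \\ \hline
\end{tabular}
\caption{Overview. Our hardness results assume the UGC in the first two rows, but not in the third.}
\end{table}

\subsection{Related Works}

\paragraph{Personalized reserves.}
We study \emph{eager} reserves, which are applied before the winners are chosen. \emph{Lazy} reserves are applied afterwards and are easy to optimize~\cite{PPV16}. The closest work to Section~\ref{sec:single} is that of Derakhshan, Golrezaei and Paes Leme~\cite{DGP19}. They round a linear program independently, compare the outcome with the all-zero reserves, and analyze one price level at a time. We keep these ingredients and add the random partition. Online versions of the problem are studied in~\cite{RW16,NGWSB21}, and independent values in~\cite{BGPPS21}.

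\paragraph{Random partitions.}
Splitting the bidders at random goes back to the random sampling auctions of Goldberg, Hartline and Wright~\cite{GHW01}. The nearly lossless version with $\ell$ groups is used in~\cite{BGLT23} to compare an anonymous reserve with anonymous pricing for independent bidders. That paper considers neither personalized reserves nor correlated bids.

\paragraph{Optimal algorithms for CSPs.}
Under the UGC, the basic semidefinite program is optimal for every CSP of constant arity and domain size~\cite{Rag08,RS09}. Problems over large ordered domains have needed separate arguments. Examples are ordering CSPs~\cite{GHMRC11} and graph pricing~\cite{Lee15}. Our gap instance uses pairwise independence in the manner of Austrin and Mossel~\cite{AM09}.

\section{Preliminaries}
\label{sec:prelim}

An instance $I$ consists of a set $N$ of bidders and a finite list of bid profiles $\bids=(b_i)_{i\in N}$, with $b_i\ge 0$ and weights $w_\bids\ge0$. The seller chooses one vector of reserves $\res=(r_i)_{i\in N}$, with $r_i\in[0,\infty]$, for all profiles. Her objective is $\sum_\bids w_\bids\Rev(\bids,\res)$, and its maximum is $\OPT(I)$. An instance is \emph{$d$-sparse} if every profile has at most $d$ positive bids.

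\subsection{Auctions}

Bidder $i$ is \emph{cleared} if $r_i\le b_i$. Bidders who are not cleared are discarded.

\paragraph{$k$ units:} the $k$ highest cleared bidders win. Each pays the larger of her reserve and the $(k+1)$-st highest cleared bid, which is $0$ if it does not exist. For $k=1$ this is the second price auction with personalized reserves.

\paragraph{Matroids:} the input also contains a matroid on $N$. The winners form an independent set of cleared bidders with the largest total bid. Each pays the larger of her reserve and her VCG price among the cleared bidders.

\subsection{Simple Observations}

Until Section~\ref{sec:matroid} we consider $k$ units. For a \emph{level} $\tau>0$ let
\[
C_\tau=|\{i: b_i\ge\tau,\ r_i\le b_i\}|,\qquad
H_\tau=|\{i:\tau\le r_i\le b_i\}|,\qquad
\phi_\tau=\begin{cases}k&\text{if }C_\tau\ge k+1,\\ H_\tau&\text{otherwise.}\end{cases}
\]
Since $H_\tau\le C_\tau$, we have $0\le\phi_\tau\le k$, and $\phi_\tau$ is nondecreasing in $C_\tau$ and $H_\tau$. Let $x(\bids)$ be the $(k+1)$-st highest bid of $\bids$, or $0$ if there is none. The second expression below is the decomposition behind the $1/2$-approximation of~\cite{RW16}.

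\begin{claim}
\label{cl:levels}
With $x=x(\bids)$ we have $\Rev(\bids,\mathbf 0)=kx$ and
\begin{equation}
\label{eq:split}
\Rev(\bids,\res)=\int_0^\infty\phi_\tau\,d\tau
=\sum_{i\in N}(r_i-x)^+\,\ind{r_i\le b_i}+\int_0^x\phi_\tau\,d\tau .
\end{equation}
\end{claim}
\begin{proof}
If $C_\tau\ge k+1$, all $k$ winners pay at least $\tau$. Otherwise all cleared bidders with $b_i\ge\tau$ win, and a winner pays at least $\tau$ exactly when her reserve is at least $\tau$. So $\phi_\tau$ counts the payments of at least $\tau$, which gives the first equality. The second holds because $\phi_\tau=H_\tau$ for $\tau>x$.
\end{proof}

\begin{claim}
\label{cl:monotone}
$\Rev(\bids,\res)$ does not decrease if we (a) raise a bid, (b) change the reserve of a bidder who is not cleared or who bids $0$, or (c) raise the reserve of a bidder who stays cleared. Hence some optimal $\res$ takes all its values among the positive bids of the instance.
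\end{claim}
\begin{proof}
None of these operations decreases any $C_\tau$ or $H_\tau$. Given $\res$, round each reserve up to a positive bid of the instance, or down to the largest bid if it exceeds them all.
\end{proof}

\subsection{The Semidefinite Relaxation}

A CSP instance $J$ has a set of variables, a finite domain $\Sigma$, and a list of constraints. A constraint $e$ has a set $S_e$ of distinct variables, a weight $w_e\ge0$, and a payoff $f_e:\Sigma^{S_e}\to\mathbb R_{\ge0}$. It is \emph{normalized} if the weights sum to $1$ and the payoffs lie in $[0,1]$. Its basic relaxation has a unit vector $\vu_*$, vectors $\vu_{i,a}$, and a distribution $\mu_e$ on $\Sigma^{S_e}$ for every $e$:
\begin{align*}
\SDP(J)=\max\quad&\sum_e w_e\Ex_{z\sim\mu_e}[f_e(z)]\\
\text{s.t.}\quad&\langle \vu_{i,a},\vu_{j,c}\rangle=\Prx_{\mu_e}[z_i=a,\ z_j=c],\quad
\langle \vu_{i,a},\vu_*\rangle=\Prx_{\mu_e}[z_i=a]
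\end{align*}
for all $e$, all $i,j\in S_e$ and all $a,c\in\Sigma$. For a map $\psi$ on the variables, the \emph{folding} $J/\psi$ identifies variables with the same image. Assignments and SDP solutions of $J/\psi$ lift to $J$ with the same value.

Take a $k$-unit instance $I$ and a finite set $\Sigma$ of prices that contains all its bids. They define a CSP instance $(I,\Sigma)$ with one variable per bidder and one constraint per profile, placed on the bidders with positive bids. By Claim~\ref{cl:monotone} its optimum is $\OPT(I)$. We define
\[
\alpha_k=\inf\frac{\OPT(I)}{\SDP(I,\Sigma)},
\]
where the infimum is over all such pairs with $\OPT(I)>0$. We use two general theorems.

\begin{theorem}[Raghavendra~\cite{Rag08}]
\label{thm:rag}
Let $J$ be a normalized CSP instance and let $\eta>0$. Assume the UGC. Given a normalized instance $J'$ that uses only the payoff functions of $J$, it is NP-hard to distinguish $\OPT(J')\ge\SDP(J)-\eta$ from $\OPT(J')\le\OPT(J)+\eta$.\footnote{The reduction perturbs the queries of each test independently. So tests that repeat a variable have negligible weight, and they can be dropped.}
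\end{theorem}

\begin{theorem}[Raghavendra and Steurer~\cite{RS09}]
\label{thm:fold}
For all $q,d$ and $\eta>0$ there are a constant $n_0$ and a randomized polynomial time algorithm with the following property. Given a normalized CSP instance $J$ with $|\Sigma|=q$ and all $|S_e|\le d$, it finds a map $\psi$ from the variables to $[n_0]$ such that $\SDP(J/\psi)\ge\SDP(J)-\eta$ with probability at least $1-\eta$.
\end{theorem}

\section{A Fixed Number of Units}
\label{sec:units}

\begin{theorem}
\label{thm:main}
Fix $k\ge1$ and $\eps>0$. There is a randomized polynomial time algorithm that, on every $k$-unit instance $I$, finds reserves with expected revenue at least $(\alpha_k-\eps)\OPT(I)$. Assuming the UGC, it is NP-hard to achieve the ratio $\alpha_k+\eps$.
\end{theorem}

For the hardness, fix a pair $(I,\Sigma)$ with $\OPT(I)<(\alpha_k+\eps/2)\SDP(I,\Sigma)$. Normalize it and apply Theorem~\ref{thm:rag} with a small enough $\eta$. Every instance $J'$ with the same payoff functions is, up to scaling, a list of bid profiles with bids in $\Sigma$. By Claim~\ref{cl:monotone}, reserves outside $\Sigma$ do not improve its optimum. This proves the second statement.

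The rest of the section gives the algorithm. We assume that $\eps=1/\ell$ for an integer $\ell\ge2$. Constants hidden in $O(\eps)$ depend only on $k$.

\subsection{Random Partition}

\begin{lemma}
\label{lem:partition}
Let $d=4k\ell^2$. Obtain $I'$ from $I$ by keeping the $d$ highest bids of each profile and setting the others to $0$. Then $\OPT(I')\ge(1-1/\ell)\OPT(I)$, and every reserve vector earns at least as much on $I$ as on $I'$.
\end{lemma}
\begin{proof}
The second statement is Claim~\ref{cl:monotone}(a). For the first, let $\res^*$ be optimal for $I$. Place each bidder independently and uniformly in one of $\ell$ groups. Let $\res$ be $0$ on the first group and equal to $\res^*$ elsewhere.

Fix a profile and a level $\tau$. Write $\phi^*_\tau$ for the value under $\res^*$ in $I$, and $\phi_\tau$ for the value under $\res$ in $I'$. By \eqref{eq:split} it suffices to show that $\Ex[\phi_\tau]\ge(1-1/\ell)\phi^*_\tau$.

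Suppose that at most $d$ bids are at least $\tau$. All of them are kept, so $C_\tau\ge C^*_\tau$. If $C^*_\tau\ge k+1$, then $\phi_\tau=k=\phi^*_\tau$. Otherwise $\phi^*_\tau=H^*_\tau\le k$. Each bidder counted in $H^*_\tau$ keeps her reserve with probability $1-1/\ell$, and $\phi_\tau$ is at least the number who do.

Suppose that more than $d$ bids are at least $\tau$. Then all $d$ kept bids are at least $\tau$, and those in the first group are cleared. Their number is binomial with mean $4k\ell$. By Chebyshev's inequality it is at most $k$ with probability at most $4k\ell/(2k\ell)^2\le1/\ell$. Hence $\Ex[\phi_\tau]\ge(1-1/\ell)k\ge(1-1/\ell)\phi^*_\tau$.
\end{proof}

\subsection{From Prices to Layers}

A \emph{layered instance} has a finite set $P$ of prices with $\min P=1$. Each profile has a weight, a \emph{layer} $\gamma\in\{0,1,2,\dots\}$, and bids in $P\cup\{0\}$. Each bidder receives a \emph{label}, which is either $0$ or a pair $(\beta,p)$ of a layer and a price in $P$. Her \emph{effective reserve} in a profile of layer $\gamma$ is $0$ for the label $0$. For the label $(\beta,p)$ it is
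\begin{equation}
\label{eq:effective}
0\ \text{ if }\beta<\gamma,\qquad p\ \text{ if }\beta=\gamma,\qquad \infty\ \text{ if }\beta>\gamma .
\end{equation}
The value of a labeling is the weighted revenue under the effective reserves. The next lemma uses the shifting technique of~\cite{HM85}.

\begin{lemma}
\label{lem:layers}
Given a $d$-sparse instance $I$, we can sample in polynomial time a $d$-sparse layered instance $J$, with $P$ depending only on $\eps$, such that $\Ex[\OPT(J)]\ge(1-O(\eps))\OPT(I)$. Every labeling of value $v$ in $J$ gives reserves with revenue at least $v-3k\eps\,\OPT(I)$ in $I$.
\end{lemma}
\begin{proof}
Scale the positive bids to be at least $1$, and round them down to powers of $\rho=1+\eps$. No reserve vector gains from this. The optimum drops by at most a factor $\rho$: if we also round the optimal reserves down, the new $C_{\tau/\rho}$ and $H_{\tau/\rho}$ are at least the old $C_\tau$ and $H_\tau$.

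Let $L=\lceil\log_\rho(1/\eps)\rceil$ and $M=2L/\eps$. Pick $s\in\{0,\dots,M-1\}$ uniformly. Layer $\gamma$ consists of the $M$ prices $\rho^{\gamma M-s},\dots,\rho^{\gamma M-s+M-1}$. Delete every profile with $x=x(\bids)>0$ for which $x\rho^{-L},\dots,x\rho^{L}$ do not lie in one layer. A profile is deleted with probability at most $\eps$, so the expected optimum drops by at most an $\eps$ fraction.

Consider a remaining profile $\bids$. Let $\gamma_0$ be the layer of $x$, or $\gamma_0=0$ if $x=0$. For each layer $\gamma$ from $\gamma_0$ up to the layer of the highest bid, create a profile of layer $\gamma$ and weight $w_\bids$. In it, bids above the layer are lowered to its top price, and bids below the layer are set to $0$.

Let $\res$ be a vector whose entries are $0$ or prices in the layers, and view it as a labeling. Let $R'$ be the total revenue of the profiles created from $\bids$. We claim that
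\begin{equation}
\label{eq:error}
|R'-\Rev(\bids,\res)|\le 2k\eps\,\Rev(\bids,\res)+\eps kx .
\end{equation}
A profile with at most $k$ positive bids earns the sum of the effective reserves of its cleared bidders. So $R'=\Rev(\bids,\res)$ when $x=0$.

Let $x>0$. Call $i$ \emph{far} if $r_i\le b_i$ and $r_i$ lies above layer $\gamma_0$. There are at most $k$ far bidders, and the layers above $\gamma_0$ earn exactly the sum of their reserves. The profile of layer $\gamma_0$ still has $(k+1)$-st highest bid $x$. Write $\phi'_\tau$ for its level function. Then \eqref{eq:split} gives
\[
R'-\Rev(\bids,\res)=x\cdot|\{\text{far bidders}\}|+\int_0^x(\phi'_\tau-\phi_\tau)\,d\tau .
\]
If there is a far bidder, the right side is at most $2kx$ in absolute value, while she alone pays at least $x/\eps$. If there is none, then $\phi'_\tau=\phi_\tau$ for all $\tau$ between the bottom price of layer $\gamma_0$ and $x$. That bottom price is at most $\eps x$. This proves \eqref{eq:error}.

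Since $\sum_\bids w_\bids\,kx(\bids)$ is the revenue of the all-zero reserves, the total error is at most $3k\eps\,\OPT(I)$ for every such $\res$. By Claim~\ref{cl:monotone}, some such $\res$ is optimal for the remaining profiles. Finally, divide the bids of each layer by its bottom price and multiply the weights by it. This gives $P=\{1,\rho,\dots,\rho^{M-1}\}$.
\end{proof}

\begin{lemma}
\label{lem:lists}
Let $D=2d/\eps+1$. Given a $d$-sparse layered instance $J$, we can compute a list of $D$ layers for each bidder such that restricting every bidder to the label $0$ and the labels in her listed layers loses at most $\eps\,\OPT(J)$.
\end{lemma}
\begin{proof}
By \eqref{eq:split}, the value of a labeling $z$ has the form $\sum_i U_i(z_i)$ plus, for each profile $\bids$, a term in $[0,w_\bids kx(\bids)]$. Let $W_i(\gamma)$ be the sum of $w_\bids kx(\bids)$ over the profiles of layer $\gamma$ with $b_i>0$, and let $W_i=\sum_\gamma W_i(\gamma)$. By $d$-sparsity and Claim~\ref{cl:levels}, $\sum_iW_i\le d\cdot\OPT(J)$.

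Labels above the highest layer of a profile are never needed, by Claim~\ref{cl:monotone}(b). For each bidder $i$, split the other layers greedily into maximal intervals, each of which is a single layer or has $W_i(\cdot)$-mass at most $\eps W_i/d$. Two consecutive intervals have total mass more than $\eps W_i/d$, so there are at most $D$ intervals. From each interval, list the layer of a label that maximizes $U_i$ over the interval. Pad the list with higher layers if necessary.

Take an optimal labeling. If the layer of $i$ lies in an interval with several layers, move her to the maximizing label of that interval. This does not decrease $U_i$, and it changes her effective reserve only in the layers of the interval. So the move costs at most $\eps W_i/d$. Summing over $i$ completes the proof.
\end{proof}

\subsection{Forgetting the Order of the Layers}

We now have a CSP of constant arity and domain size. Folding it merges bidders from different layers, so the result need not be an auction instance. We therefore need the bound $\alpha_k$ for a larger class.

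A \emph{locally ordered instance} has a finite set of \emph{colors} in place of the layers. Bidder $i$ has a tuple $\lambda_i=(\lambda_i^1,\dots,\lambda_i^D)$ of distinct colors. Her label is $0$ or a pair $(a,p)\in[D]\times P$. A profile $e$ has a weight, a set $S_e$ of bidders with bids in $P$, and a color $\gamma_e$. It also has \emph{its own} linear order on
\[
\Gamma_e=\{\gamma_e\}\cup\{\lambda_i^a: i\in S_e,\ a\in[D]\},
\]
in which each tuple $\lambda_i$ with $i\in S_e$ is increasing. The effective reserve of the label $(a,p)$ is given by \eqref{eq:effective} with $\beta=\lambda_i^a$ and $\gamma=\gamma_e$, compared in the order of $e$. The orders of different profiles may contradict each other.

For a set $A=\{a_1<\dots<a_D\}$ and $E\subseteq[D]$, write $A(E)=\{a_j:j\in E\}$. A random array $(X_A)$, indexed by the $D$-element subsets of $\N$, is \emph{contractable} if $(X_{\sigma(A)})_A$ has the same law as $(X_A)_A$ for every strictly increasing $\sigma:\N\to\N$.

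\begin{theorem}[{Kallenberg~\cite[Theorem 7.15]{Kal05}}]
\label{thm:kal}
A contractable array with values in a finite set has the same law as $\big(F((\xi_{A(E)})_{E\subseteq[D]})\big)_A$ for some measurable $F$. Here the $\xi_B$, for finite $B\subset\N$, are independent and uniform on $[0,1]$.
\end{theorem}

\begin{lemma}
\label{lem:local}
Every locally ordered instance $J$ satisfies $\OPT(J)\ge\alpha_k\cdot\SDP(J)$.
\end{lemma}
\begin{proof}
Fix an optimal SDP solution. Let $s_e$ be the expected unweighted revenue of $e$ under $\mu_e$. We construct a random labeling under which every $e$ has expected revenue at least $\alpha_ks_e$.

\emph{Step 1: an ordered cover.} For a large integer $T$, define a layered instance $J_T$ with layers $[T]$. Its bidders are the pairs $(i,A)$, where $i$ is a bidder of $J$ and $A\subseteq[T]$ has size $D$. They may use all labels in $\{0\}\cup([T]\times P)$. There is a profile $(e,B)$ for each $e$ and each $B\subseteq[T]$ of size $|\Gamma_e|$. If $\sigma:\Gamma_e\to B$ is the order isomorphism, this profile has layer $\sigma(\gamma_e)$, and the bid of $i\in S_e$ is placed by $(i,\sigma(\lambda_i))$.

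We claim that for all weights $y_{e,B}\ge0$, some labeling of $J_T$ has value at least $\alpha_k\sum y_{e,B}s_e$. To see this, take $K>\max P$ and build an ordinary instance. In each profile of layer $t$, multiply the bids by $K^t$ and divide the weight by $K^t$. Identify the label $(t,p)$ with the price $K^tp$ and the label $0$ with the price $0$. These prices form $\Sigma$. For every labeling, the ordinary and the layered weighted revenues of each profile differ by $O(1/K)$.

For $A=\{a_1<\dots<a_D\}$, give bidder $(i,A)$ the vector $\vu_{i,(j,p)}$ at the price $K^{a_j}p$, the vector $\vu_{i,0}$ at the price $0$, and the zero vector at all other prices. Give the profile $(e,B)$ the corresponding copy of $\mu_e$. This is a feasible SDP solution of value $\sum y_{e,B}s_e\pm O(1/K)$. The claim follows from the definition of $\alpha_k$ by letting $K\to\infty$, since there are finitely many labelings.

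By the minimax theorem, there is a random labeling of $J_T$ under which \emph{every} profile $(e,B)$ has expected revenue at least $\alpha_ks_e$. Let $R_T(i,A,t)\in\{0,\infty\}\cup P$ be the effective reserve of $(i,A)$ in layer $t$ under this labeling. As a function of $t$, it is nonincreasing and lies in $P$ at most once.

\emph{Step 2: order invariance.} For $B\subseteq[T]$, let $R_T|B$ be the restriction of $R_T$ to $A\subseteq B$ and $t\in B$, with $B$ renamed in order as $1,\dots,|B|$. Its law lies in a finite dimensional simplex that depends only on $|B|$ and not on $T$.

Fix $n$ and split these simplices into finitely many cells of diameter at most $1/n$ in total variation. Apply Ramsey's theorem once for each size $1,\dots,n$. For large $T$ we get an $n$-element subset of $[T]$ in which any two subsets of equal size have laws within distance $1/n$. Let $\nu_{n,j}$ be the law for its first $j$ elements. Along a diagonal subsequence, $\nu_{n,j}$ converges to some $\nu_j$ for every $j$. The restriction of $\nu_j$ to any $j'$ of its indices is $\nu_{j'}$.

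Kolmogorov's extension theorem now gives a random function $R(i,A,t)$, defined for $D$-element sets $A\subset\Q$ and $t\in\Q$, such that $R|B$ has law $\nu_{|B|}$ for all finite $B\subset\Q$. Two properties pass to the limit. First, every profile $(e,B)$ with $B\subset\Q$ has expected revenue at least $\alpha_ks_e$. Second, almost surely every $R(i,A,\cdot)$ is nonincreasing and lies in $P$ at most once.

The $D$ points of $A$ cut $\Q$ into $D+1$ open gaps. If $t<t'$ lie in the same gap, then $R(i,A,t)\ge R(i,A,t')$ and the two have the same law. So they are almost surely equal. Hence $R(i,A,\cdot)$ is constant on each gap, and this constant is $0$ or $\infty$ because the gap is infinite. The function is thus described by its $2D+1$ values on the gaps and the points. We call this sequence its \emph{shape}.

\emph{Step 3: removing the order.} For $A\subset\N$, let $X_A$ be the list of the shapes of $(i,A)$ over all bidders $i$ of $J$. The variables $X_A$ with $A\subseteq B$ are almost surely determined by the restriction of $R$ to $\{t,\,t\pm\frac13:t\in B\}$, through a rule that depends only on $|B|$. So $(X_A)$ is contractable. Let $F=(F_i)_i$ be the function given by Theorem~\ref{thm:kal}.

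Now draw an independent uniform $\xi_B$ for every set $B$ of \emph{colors}. Give bidder $i$ of $J$ the shape
\[
F_i\big((\xi_{\{\lambda_i^a:\,a\in E\}})_{E\subseteq[D]}\big).
\]
In a profile $e$, her reserve is the entry of this shape at the position of $\gamma_e$ relative to $\lambda_i$. The order isomorphism from $\Gamma_e$ to $B=[\,|\Gamma_e|\,]$ maps each $\lambda_i$ with $i\in S_e$ to an increasing tuple, and it only renames the variables $\xi$. Therefore the reserves in $e$ have the same joint law as the reserves in $(e,B)$. So $e$ has expected revenue at least $\alpha_ks_e$.

It remains to turn shapes into labels. A shape with the value $p\in P$ at point $a$ is the label $(a,p)$. The all-zero shape is the label $0$. Any other shape is a nonempty run of $\infty$ followed by a possibly empty run of $0$. If its first zero is at point $a$, or in the gap just after point $a$, we use the label $(a,1)$. If it has no zero, we use $(D,1)$. This only changes infinite reserves and raises zero reserves to $1=\min P$. By Claim~\ref{cl:monotone}, no profile loses revenue.
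\end{proof}

\subsection{The Algorithm}

Let $q=D|P|+1$, $m=((dD+1)^2+d^2)/\eps$ and $\eta=\eps/q^d$. These are constants.

\begin{tcolorbox}
\begin{enumerate}
\item Apply Lemmas~\ref{lem:partition}, \ref{lem:layers} and~\ref{lem:lists} in turn, and sort each list. This gives a CSP instance $J_0$ of arity at most $d$ over the domain $\{0\}\cup([D]\times P)$.
\item Give each layer a color and each bidder a tag, independently and uniformly from $[m]$. Delete a profile if two of its bidders share a tag, or if two distinct layers among its own layer and its bidders' lists share a color. Bidders left without profiles get the label $0$ and are removed. Call the result $J_1$.
\item Apply Theorem~\ref{thm:fold} to the normalization of $J_1$ to get a map $\psi$. Let $\psi'(i)$ consist of $\psi(i)$, the tag of $i$, and the tuple of colors of her list.
\item Solve $J_1/\psi'$ by exhaustive search, and return the corresponding reserves.
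\end{enumerate}
\end{tcolorbox}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hardness was shown above. The instance $J_1/\psi'$ has at most $n_0m^{D+1}$ variables, so the algorithm runs in polynomial time.

By the three lemmas, $\Ex[\OPT(J_0)]\ge(1-O(\eps))\OPT(I)$. A profile involves at most $d$ bidders and $dD+1$ layers, so step~2 deletes it with probability at most $\eps$. Thus $\Ex[\OPT(J_1)]\ge(1-O(\eps))\OPT(I)$.

We normalize $J_1$ by scaling each nonzero payoff to have maximum $1$ and then dividing the objective by $Z=\sum_ew_e\max f_e$. A uniformly random labeling shows that $Z\le q^d\,\OPT(J_1)$. Since $\psi'$ refines $\psi$, with probability at least $1-\eps$ we have
\[
\SDP(J_1/\psi')\ge\SDP(J_1/\psi)\ge\SDP(J_1)-\eta Z\ge(1-\eps)\OPT(J_1).
\]

The instance $J_1/\psi'$ is locally ordered. Indeed, merged bidders have the same tuple of colors. The bidders of a profile stay distinct because their tags differ. The layers involved in a profile have distinct colors, so these colors inherit a linear order. Lemma~\ref{lem:local} gives $\OPT(J_1/\psi')\ge\alpha_k(1-\eps)\OPT(J_1)$.

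The labeling found in step~4 has at least this value in $J_0$. By Lemmas~\ref{lem:partition} and~\ref{lem:layers}, the returned reserves earn at least $(\alpha_k-O(\eps))\OPT(I)$ in expectation. Rescaling $\eps$ finishes the proof.
\end{proof}

\section{A Single Item}
\label{sec:single}

We now bound $\alpha_1$. An SDP solution gives each bidder a marginal distribution over reserves that agrees with all local distributions $\mu_e$. Our rounding uses only this property, so it also applies to the linear program without the vectors.

\begin{tcolorbox}
\begin{enumerate}
\item Choose a set $G$ of price setters. With probability $0.4$, split the bidders independently and uniformly into two groups and let $G$ be the first. With probability $0.52$ let $G=\varnothing$, and with probability $0.08$ let $G=N$.
\item Give reserve $0$ to the bidders in $G$. Draw every other reserve independently from the bidder's marginal distribution.
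\end{enumerate}
\end{tcolorbox}

\begin{theorem}
\label{thm:lower}
The expected revenue of this rounding is at least $0.72$ times the value of the solution. Hence $\alpha_1\ge0.72$.
\end{theorem}
\begin{proof}
By \eqref{eq:split} it suffices to consider one profile and one level $\tau$. Let $1,\dots,n$ be the bidders with $b_i\ge\tau$, where we may assume $n\ge1$. Call such a bidder \emph{high} if $\tau\le r_i\le b_i$, \emph{low} if $r_i<\tau$, and \emph{out} if $r_i>b_i$. Then $\phi_\tau=1$ exactly when some bidder is high or at least two are low. We call this event \emph{success}. It is monotone in the order out $<$ low $<$ high.

Let $y$ be the probability of success under the local distribution. We must show that the rounding succeeds with probability at least $0.72y$. From here on we treat the local distribution as an arbitrary distribution over vectors of states. Bidders in $G$ are low, and each bidder avoids $G$ with probability $0.72$.

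We may assume $y=1$. To see this, make bidder $1$ high in every failing outcome of the local distribution. Her marginal changes by at most $1-y$ in total variation, and this matters only when $1\notin G$. So the success probability of the rounding grows by at most $0.72(1-y)$, and the bound for the new distribution implies the bound for the old one.

By monotonicity we may also assume that each outcome has exactly one high bidder or exactly two low bidders, with all others out. Let $t$ be the probability of the second case. Let $l_i$ and $o_i$ be the probabilities that $i$ is low and out. Then
\[
0\le l_i\le t,\qquad\sum_il_i=2t,\qquad\sum_io_i=n-1-t .
\]
If $n=1$, the only bidder is always high and the rounding succeeds with probability $0.72$. For $n\ge2$ put
\[
\pi_i=\prod_{j\ne i}o_j,\qquad f=\prod_io_i+\sum_il_i\pi_i,\qquad g=\sum_i\pi_i .
\]
The rounding fails with probability $f$ if $G$ contains none of the $n$ bidders. It fails with probability $\pi_i$ if $G$ contains only $i$, and it never fails if $G$ contains two of them. So the failure probability is
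\[
\Phi=(0.52+0.4\cdot2^{-n})f+0.4\cdot2^{-n}g ,
\]
and we need $\Phi\le0.28$.

Order the bidders so that $o_1\le o_2\le\cdots$, and let $s=(o_1+o_2)/2$. Then $\pi_1$ and $\pi_2$ are the two largest of the $\pi_i$, so $\sum_il_i\pi_i\le t(\pi_1+\pi_2)$. Therefore
\begin{equation}
\label{eq:f}
f\le(o_1o_2+2ts)\prod_{j\ge3}o_j\le\frac43\cdot\frac{3s}{2}\cdot\frac{s+2t}{2}\prod_{j\ge3}o_j\le\frac43\Big(1-\frac1n\Big)^n .
\end{equation}
The last step is the AM--GM inequality for $n$ factors with sum $n-1$. Maclaurin's inequality gives
\begin{equation}
\label{eq:g}
g\le n\Big(\frac{n-1-t}{n}\Big)^{n-1}\le n\Big(1-\frac1n\Big)^{n-1}.
\end{equation}

For $n=2$ we have $t=1-2s$, $f\le2s-3s^2$ and $g=2s$. Hence
\[
\Phi\le1.44s-1.86s^2\le\frac{1.44^2}{4\cdot1.86}<0.279 .
\]
For $n=3$ we have $2s+o_3=2-t$, so the first bound in \eqref{eq:f} gives $f\le(2-t)^3/27+t(2-t)^2/4$. Also $g\le(2-t)^2/3$. Hence
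\[
\Phi=0.57f+0.05g\le0.1215\,(2-t)^2(t+0.485)\le0.1215\cdot4\Big(\frac{2.485}{3}\Big)^3<0.277 .
\]
For $n=4$ and $n=5$, the final bounds in \eqref{eq:f} and \eqref{eq:g} give $\Phi<0.273$ and $\Phi<0.259$. For $n\ge6$, both $n2^{-n}$ and $(1-1/n)^{n-1}$ are decreasing, so
\[
\Phi\le0.52625\cdot\frac{4}{3e}+0.4\cdot\frac{6}{64}\Big(\frac56\Big)^5<0.274 .\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:upper}
$\alpha_1<0.879$.
\end{theorem}
\begin{proof}
Take $n$ bidders and $\Sigma=\{0,1,K\}$, where $n,K\to\infty$. For each set of five bidders there is a profile of weight $1/\binom n5$ in which these five bid $1$. For each bidder there is a profile of weight $3/(4nK)$ in which she bids $K$. All other bids are $0$.

By Claim~\ref{cl:monotone}, some optimal vector uses only the reserves $1$ and $K$. If a fraction $p$ of the bidders has reserve $K$, the revenue is $1-p^5+\frac34p+o(1)$. This is maximized at $p^4=0.15$, so $\OPT\le1.37341+o(1)$.

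For the SDP, take orthonormal vectors $\vu_*,\mathbf e_1,\dots,\mathbf e_n$ and set
\[
\vu_{i,1}=\tfrac14\vu_*+\tfrac{\sqrt3}{4}\mathbf e_i,\qquad \vu_{i,K}=\vu_*-\vu_{i,1},\qquad \vu_{i,0}=0 .
\]
These vectors describe pairwise independent reserves that equal $1$ with probability $1/4$. On a set of five bidders, give reserve $1$ to all five with probability $1/16$. Otherwise give reserve $1$ to one uniformly random member and $K$ to the rest. This distribution matches the vectors and always earns $1$. So $\SDP\ge1+\frac34\cdot\frac34=1.5625$, and $1.37341/1.5625<0.879$.
\end{proof}

\section{Matroid Constraints}
\label{sec:matroid}

Lemma~\ref{lem:partition} works because any $k+1$ bidders suffice to set a price. In a matroid, a price may require a cleared bidder in each of very many classes at once. We use this to encode hypergraph vertex cover.

\begin{theorem}[Dinur, Guruswami, Khot and Regev~\cite{DGKR05}]
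\label{thm:vc}
For every $\eps>0$ the following problem is NP-hard. Given a hypergraph $(V,E)$ with vertex weights $\omega_v\ge0$ that sum to $1$, distinguish the case that some vertex cover has weight at most $\eps$ from the case that every vertex cover has weight at least $1-\eps$.
\end{theorem}

\begin{theorem}
\label{thm:matroid}
For every $\delta>0$, it is NP-hard to approximate the optimal personalized reserves within $1/2+\delta$, even when the matroid is a truncated partition matroid.
\end{theorem}
\begin{proof}
Let $1/\eps$ be an integer and take a hypergraph from Theorem~\ref{thm:vc}. Let $Q$ be a prime between $2|E|/\eps^2$ and $4|E|/\eps^2$. Put $a=Q/\eps$, $T=2/\eps$ and $K=2^T/\eps$.

There is a \emph{vertex bidder} $(v,c)$ for each $v\in V$ and each \emph{copy} $c\in\mathbb Z_Q$. There are also $a$ \emph{auxiliary bidders}. A set is independent if it has at most one vertex bidder from each copy and at most $Q+a-1$ bidders in total.

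Fix a map $h:\mathbb Z_Q\to E$ under which every edge has at least $Q/(2|E|)$ preimages. There are two kinds of profiles, and all bids not mentioned are $0$.
\begin{itemize}
\item \emph{Solo profiles.} For each $(v,c)$, this bidder bids $K$. The weight is $\omega_v/(QK)$.
\item \emph{Test profiles.} For each $j\in[T]$ and $y,z\in\mathbb Z_Q$, the bid $2^j$ is placed by all auxiliary bidders and by all $(v,c)$ with $v\in h(yc+z)$. The weight is $1/(TQ^2a2^j)$.
\end{itemize}
Under any reserves, the solo profiles earn at most $1$ in total. In the test profiles, the auxiliary bidders pay at most $1$ in total and the vertex bidders at most $Q/a=\eps$.

Suppose there is a vertex cover of weight at most $\eps$. Give reserve $0$ to the auxiliary bidders and to all copies of the cover, and reserve $K$ to everybody else. The solo profiles earn at least $1-\eps$. In a test profile, every copy has a cleared bidder who bids $2^j$. So the cleared positive bids have rank $Q+a-1$, even after any one of them is removed. Each of the $Q+a-1\ge a$ winners therefore pays $2^j$. The test profiles earn at least $1$, and $\OPT\ge2-\eps$.

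Suppose instead that every vertex cover has weight at least $1-\eps$, and fix any reserves. Let $V_c=\{v:r_{(v,c)}\le2^T\}$. Call the copy $c$ \emph{bad} if $V_c$ is not a vertex cover.

If at most $\eps Q$ copies are bad, then the solo profiles earn at most $\eps$ from the bad copies. In the other copies they earn at most $\eps$ from the vertices outside $V_c$, and at most $2^T/K=\eps$ from the vertices in $V_c$. The total revenue is at most $1+4\eps$.

Now let more than $\eps Q$ copies be bad. For uniform $y,z$, let $Y$ count the copies $c$ with $h(yc+z)\cap V_c=\varnothing$. It is a sum of pairwise independent indicators, and $\Ex[Y]\ge\eps Q/(2|E|)\ge1/\eps$. By Chebyshev's inequality, $\Prx[Y=0]\le\eps$. So the auxiliary bidders pay at most $\eps$ in the test profiles with $Y=0$.

When $Y>0$, some copy has no cleared positive bid. The bound $Q+a-1$ is then not binding on the positive bids, so every auxiliary bidder has VCG price $0$ and pays at most her reserve $r$. Since $\sum_j2^{-j}r\,\ind{r\le2^j}\le2$, these payments add up to at most $2/T=\eps$. Together with the solo profiles and the vertex bidders, the total revenue is at most $1+3\eps$.

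Hence it is NP-hard to distinguish $\OPT\ge2-\eps$ from $\OPT\le1+4\eps$. Taking $\eps$ small proves the theorem.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We identified the approximation threshold of personalized reserve prices for every fixed number of units, under the UGC, and for matroids. In the first setting a small random group of bidders can set prices for the rest, and semidefinite programming is optimal. In the second, the algorithm of Roughgarden and Wang cannot be improved.

Three questions remain: a) what is the numerical value of $\alpha_1$; b) what is the threshold when $k$ is part of the input, where Lemma~\ref{lem:partition} no longer gives constant arity; c) can the ratio $\alpha_k$ also be achieved in the online model of~\cite{RW16}? The running time in Theorem~\ref{thm:main} also has a very large dependence on $\eps$. A direct rounding of the vectors that goes beyond $0.72$ would be more useful in practice.

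\end{document}
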